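\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\abs}[1]{\vert #1 \vert}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bE}{\mathbf E}
\newcommand{\bU}{\mathbf U}
\newcommand{\bj}{\mathbf j}
\newcommand{\be}{\mathbf e}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fD}{\mathfrak D}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[Ill-posedness for Maxwell-Dirac in the charge class]{Ill-posedness for the Maxwell-Dirac system in the charge class in space dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In three space dimensions the Maxwell-Dirac system is locally well posed for spinors in $H^s$ and electromagnetic fields in $H^{s-1/2}$ if $s>0$, and Selberg and Tesfahun proved ill-posedness for spinors in $H^s$, $s<0$. We prove ill-posedness at the remaining exponent $s=0$. For a dense $G_\delta$ set of data in $L^2\times H^{-1/2}$ satisfying the constraints, there is no local solution of that regularity, even in the sense of distributions. The same holds for fields in $H^r$, $r>-1/2$, and in the critical Besov spaces $B^{-1/2}_{2,p}$. For fields in $H^r$, $r<-1/2$, the flow is not uniformly continuous on any open set. The proofs combine geometric optics with a weak-strong stability theorem, valid for all solutions of finite charge. We also show that below charge every spinor datum is bad in the sense of Selberg and Tesfahun.
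\end{abstract}

\maketitle

\section{Introduction}

This paper is about the Maxwell-Dirac system
\begin{equation}\label{MD}
\left\{
\begin{aligned}
  &(-i\gamma^\mu \partial_\mu + M) \psi = A_\mu \gamma^\mu \psi,
  \\
  &\partial^\nu(\partial_\nu A_\mu-\partial_\mu A_\nu) = \overline{\psi} \gamma_\mu \psi,
\end{aligned}
\right.
\end{equation}
which couples a spinor $\psi\colon\R^{1+3}\to\C^4$ of mass $M\ge0$ to a real electromagnetic potential $A=(A_0,\bA)$, $\bA=(A_1,A_2,A_3)$. We ask whether the Cauchy problem
\begin{equation}\label{Data}
  \psi(0)=\psi_0,\qquad \bE(0)=\bE_0,\qquad \bB(0)=\bB_0
\end{equation}
is locally well posed when $\psi_0$ is only square integrable. Here $\bE=\partial_t\bA-\nabla A_0$ and $\bB=-\nabla\times\bA$ are the electric and magnetic fields.\footnote{The signs in \eqref{MD} are those of \cite{ST}, and $\bE,\bB$ are defined so that Maxwell's equations take their usual form. Charge conjugation of $\psi$, together with $A\to-A$, gives the conventions of \cite{DFS}.}

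Indices are raised with the metric $(g^{\mu\nu})=\mathrm{diag}(1,-1,-1,-1)$, the summation convention is in force, and $\square=\partial_t^2-\Delta$. The Dirac matrices obey $\gamma^\mu\gamma^\nu+\gamma^\nu\gamma^\mu=2g^{\mu\nu}I$, with $\gamma^0$ hermitian and $\gamma^1,\gamma^2,\gamma^3$ antihermitian, and $\overline\psi=\psi^*\gamma^0$. In terms of the hermitian matrices $\alpha^\mu=\gamma^0\gamma^\mu$ and $\beta=\gamma^0$, the Dirac equation reads
\begin{equation}\label{Dirac}
  \alpha^\mu(\partial_\mu-iA_\mu)\psi+iM\beta\psi=0,
\end{equation}
and the current is $J^\mu=\psi^*\alpha^\mu\psi$. We write $(J^\mu)=(\rho,\bj)$, so that $\rho=\abs{\psi}^2$.

Three properties of the system frame the question. The first is invariance under the gauge transformations $(\psi,A_\mu)\to(e^{i\chi}\psi,A_\mu+\partial_\mu\chi)$. The data must satisfy the constraints
\begin{equation}\label{Constraints}
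  \nabla\cdot\bE_0=\abs{\psi_0}^2,\qquad \nabla\cdot\bB_0=0,
\end{equation}
and as in \cite{DFS} we fix the gauge at $t=0$ by
\begin{equation}\label{InitialGauge}
  \bA(0)=\mathbf a:=\Delta^{-1}\nabla\times\bB_0 .
\end{equation}
In the Lorenz gauge $\partial^\mu A_\mu=0$ one obtains the reduced system
\begin{equation}\label{Reduced}
  \alpha^\mu(\partial_\mu-iA_\mu)\psi+iM\beta\psi=0,\qquad \square A_\mu=J_\mu .
\end{equation}
Conversely, if \eqref{Constraints} holds, a smooth solution of \eqref{Reduced} with
\begin{equation}\label{ReducedData}
  \psi(0)=\psi_0,\qquad A(0)=(0,\mathbf a),\qquad \partial_tA(0)=(0,\bE_0)
\end{equation}
solves \eqref{MD}, \eqref{Data}, because $\partial^\mu A_\mu$ is then a free wave with zero data.

The second property is the scaling symmetry of the massless equations. It makes $L^2$ critical for the spinor and $H^{-1/2}$ critical for the fields. The third is that the current is conserved and causal:
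\begin{equation}\label{Causal}
  \partial_t\rho+\nabla\cdot\bj=0,\qquad \abs{\bj}\le\rho .
\end{equation}
In particular the charge $\int\rho\,dx$ is constant in time. Since the energy has no sign, the charge class $\psi\in C([0,T];L^2)$ is the natural setting for a theory of large solutions.

Let us review the known results, writing $d$ for the space dimension. For $d=1$ the problem is globally well posed in the charge class; see \cite{ST} and the references there. For $d=2$ this is a theorem of D'Ancona and Selberg \cite{DS}. For $d\ge4$ the critical regularity lies above the charge, and Gavrus and Oh \cite{GO} proved global well-posedness for small critical data in the massless case.

For $d=3$, consider data in $H^s\times H^{s-1/2}\times H^{s-1/2}$ satisfying \eqref{Constraints}. Local well-posedness was proved by Bournaveas \cite{B} for $s>1/2$, by Masmoudi and Nakanishi \cite{MN1} for $s=1/2$, and by D'Ancona, Foschi and Selberg \cite{DFS} for all $s>0$. The solutions of \cite{DFS} satisfy $\psi\in C([0,T];H^s)$ and $\bE,\bB\in C([0,T];H^{s-1/2})$. For the temporal gauge see \cite{P}, and for the long-time behaviour of small smooth solutions see \cite{CL1,HIS}.

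In the opposite direction, Selberg and Tesfahun \cite{ST}, extending their one-dimensional result \cite{ST1}, proved ill-posedness below charge for $d\le3$. They found a spinor datum, lying in $H^s$ for $s<0$ and in $L^p$ for $p<2$, near which the solution map of \eqref{Reduced} has no continuous extension with values in distributions. Their datum has infinite charge, and the case $d=3$, $s=0$ is recorded in \cite{ST} as an open question.

We show here that the theorem of \cite{DFS} is false at $s=0$, and that it is existence which fails. One obstruction at $s=0$ is evident: as $L^1\not\subset H^{-3/2}$, the Gauss law need not have a solution $\bE_0\in H^{-1/2}$. That obstruction plays no role below, since our data do satisfy \eqref{Constraints}. The cause is dynamical. A thin plate of charge moving at the speed of light radiates a magnetic field which is much larger than its initial Coulomb field. This effect persists in the larger critical space $B^{-1/2}_{2,\infty}$, where the Gauss law can always be solved.

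\section{Main results}

We use the Fourier transform $\widehat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$ on $\R^3$. For $\nu=1,2,4,\dots$ let $\norm{f}_{(\nu)}$ be the $L^2$ norm of $\widehat f$ on $\{\nu\le\langle\xi\rangle<2\nu\}$. The norm of $B^r_{2,p}$ is the $\ell^p$ norm of the sequence $\nu^r\norm{f}_{(\nu)}$, and $H^r=B^r_{2,2}$. Throughout,
\begin{align*}
  Y &= \text{$H^r$ for some $r\ge-1/2$, or $B^{-1/2}_{2,p}$ for some $1\le p\le\infty$},\\
  \cC\sigma &= \text{$\nabla\Delta^{-1}\sigma$, the Coulomb field of a density $\sigma$},\\
  P &= \text{the projection onto divergence-free vector fields}.
\end{align*}
We call $Y$ \emph{critical} if its regularity index is $-1/2$, and we set $\norm{f}_Y=\infty$ if $f\notin Y$.

For $Z=Y$, or $Z=H^r$ with $r\in\R$, let $\fD(Z)$ be the set of data
\[
  \fu=(\psi_0,\bE_0,\bB_0)\in L^2\times Z\times Z
\]
satisfying \eqref{Constraints}. When $p=\infty$ we require $\bE_0,\bB_0$ to lie in the closure of the Schwartz class. Being closed in a Banach space, $\fD(Z)$ is a complete metric space. Note that $\fD(Y)\subset\fD(H^{-1})$ continuously.

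A datum is \emph{regular} if $\psi_0\in C_c^\infty$ and $\bE_0,\mathbf a\in H^\infty=\bigcap_kH^k$. For a regular datum, \eqref{Reduced}, \eqref{ReducedData} has a unique solution in $C^\infty([0,T];H^\infty)$ for some $T>0$. We call it the \emph{smooth evolution} of the datum.

By a \emph{charge class solution} on $[0,T]$ with datum $\fu\in\fD(H^{-1})$ we mean a pair
\[
  \psi\in C([0,T];L^2),\qquad A\in L^1([0,T];L^2_{\mathrm{loc}}),
\]
with $\bA,\bE\in C([0,T];\mathcal D'(\R^3))$, which solves \eqref{MD} in the sense of distributions and satisfies \eqref{Data} and \eqref{InitialGauge}. The integrability of $A$ gives a meaning to the product $A_\mu\gamma^\mu\psi$. No gauge condition is imposed for $t>0$, and the solution need not be a limit of smooth ones.

\begin{theorem}[Non-existence]\label{Thm1}
There is a dense $G_\delta$ subset $\mathcal G$ of $\fD(Y)$ such that, for $\fu\in\mathcal G$ and $T>0$, no charge class solution on $[0,T]$ with datum $\fu$ satisfies
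\[
  \int_0^T\norm{\bB(t)}_Y\,dt<\infty .
\]
If $Y$ is critical, this remains true with $\bB$ replaced by $\zeta\bB$, for every nonzero $\zeta\in C_c^\infty(\R^3)$.

These integrals are also infinite if $\bB$ is the limit in $\mathcal D'((0,T)\times\R^3)$ of the magnetic fields of charge class solutions whose data tend to $\fu$ in $\fD(H^{-1})$.
\end{theorem}

In particular, there are arbitrarily small data in $L^2\times H^{-1/2}\times H^{-1/2}$ which satisfy the constraints and have no local solution in that space. The last part of the theorem covers any solution obtained as a limit of smooth ones, however rough its potential may be. Theorem \ref{Thm1} will be deduced from the following statement about smooth solutions.

\begin{theorem}[Norm inflation at every datum]\label{Thm2}
Let $\zeta=1$ or, if $Y$ is critical, let $\zeta$ be any nonzero function in $C_c^\infty(\R^3)$. Given $\fu\in\fD(Y)$ and $\varepsilon>0$, there exist $\tau\in(0,\varepsilon)$ and a regular datum within distance $\varepsilon$ of $\fu$ whose smooth evolution exists on $[0,\tau]$ and satisfies
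\[
  \int_0^\tau\norm{\zeta\bB(t)}_Y\,dt>\frac1\varepsilon .
\]
\end{theorem}

No incoming radiation is needed for these results. The proofs apply unchanged within the closed set of electrostatic data $(\psi_0,\cC\abs{\psi_0}^2,0)$.

One may try to recover well-posedness by measuring the fields in a weaker norm. The next theorem shows that this cannot produce a uniformly continuous flow, such as a contraction argument would give.

\begin{theorem}[Ill-posedness with rougher fields]\label{Thm3}
\leavevmode
\begin{itemize}
\item[(i)] Let $r<-1/2$ and let $\Omega\subset\fD(H^r)$ be open and nonempty. For every sufficiently small $T>0$ there are regular data $\fu_n,\fu_n'\in\Omega$, whose distance tends to zero, such that the smooth evolutions exist on $[0,T]$ and their currents satisfy
\[
  \inf_n\norm{J_n(T)-J_n'(T)}_{L^1}>0 .
\]
\item[(ii)] Let $r<-1$, and let $\fu$ be a regular datum with $\psi_0\neq0$ whose smooth evolution exists on $[0,T]$. There are regular data $\fu_n\to\fu$ in $\fD(H^r)$, with smooth evolutions on $[0,T]$, such that $\psi_n\not\to\psi$ in $C([0,T];L^2)$.
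\end{itemize}
\end{theorem}

The current is gauge invariant, so (i) excludes uniform continuity of $\fu\mapsto\psi(T)\in L^2$ in every gauge. Together with Theorem \ref{Thm1}, it shows that \emph{there is no $r\in\R$ for which the system has a locally uniformly continuous flow on $\fD(H^r)$.}

Below charge, we strengthen \cite[Theorem 1]{ST} from one datum to all data. In this statement only, the dimension $d\ge1$ is arbitrary. As in \cite{ST}, $X_0$ is $H^s(\R^d)$ with $s<0$ or $L^p(\R^d)$ with $1\le p<2$, and $K_T=\{0\le t\le T,\ \abs{x}<1-t\}$.

\begin{theorem}[Ill-posedness at every datum below charge]\label{Thm4}
Let $T>0$ and let $\Omega_0\subset X_0$ be open and nonempty. There is no continuous map $S\colon\Omega_0\to\mathcal D'(\mathrm{Int}\,K_T)$ which sends each $\psi_0\in\Omega_0\cap C_c^\infty$ to a $C^\infty$ solution $(\psi,A)$ of \eqref{Reduced} in $K_T$ with data $\psi=\psi_0$, $A=\partial_tA=0$ on the base of $K_T$.
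\end{theorem}

Some questions are left open. For $-1\le r<-1/2$ we disprove only uniform continuity. We do not decide whether the data in Theorem \ref{Thm1} have solutions with fields rougher than $Y$, nor whether a map $S$ as in Theorem \ref{Thm4} exists on open subsets of $L^2(\R^3)$. We do prove, in Theorem \ref{StabThm}, that for $r\ge-1$ the spinor depends continuously on the data at every regular datum. So the exponent $-1$ in Theorem \ref{Thm3}(ii) is sharp.

The proof of Theorem \ref{Thm1} has four steps.

\medskip
\emph{Step 1.} From \eqref{Causal} alone we bound the fields of any charge class solution in $H^{-1}$. The same estimate, applied to the current of a difference of two spinors, shows that smooth solutions are stable among all charge class solutions.

\medskip
\emph{Step 2.} We add to a regular datum a beam of frequency $N$. The size of this perturbation in $\fD(Y)$ does not depend on $N$. As $N\to\infty$, the charge of the beam moves rigidly at the speed of light, and the nonlinearity only changes its phase.

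\medskip
\emph{Step 3.} We give the beam the dimensions $\lambda^{-1}\times\lambda^{-1/2}\times\lambda^{-1/2}$. Per unit charge, the $H^{-1/2}$ norm of its Coulomb field is $O(\sqrt{\log\lambda})$, while that of the radiated field is at least $c\log\lambda$. This gives Theorem \ref{Thm2}.

\medskip
\emph{Step 4.} By Step 1, a large magnetic field persists for all solutions with data in a neighbourhood, and Baire's theorem applies.
\medskip

Several of the methods are borrowed. High-frequency expansions were constructed for Maxwell-Dirac by Sparber and Markowich \cite{SM}, and for Maxwell-Klein-Gordon by Salvi \cite{Sa}, where a null current also survives in the limit. The Wiener algebra was used in geometric optics by Joly, M\'etivier and Rauch \cite{JMR}, and geometric optics was applied to ill-posedness in \cite{CDS}. Inserting concentrated data by finite speed of propagation, and passing to a dense $G_\delta$ set, follows the pattern of Sun and Tzvetkov \cite{SuT}, who build on an idea of Lebeau. Logarithmic phase shifts were used to disprove uniform continuity in \cite{CCT}. Step 1 follows the usual scheme for weak-strong uniqueness, and what makes it work here is Lemma \ref{FluxLemma}. For unconditional uniqueness at the energy regularity see \cite{MN2}, and for another use of the flux of charge through null hypersurfaces see \cite{CL2}.

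Section \ref{StabSection} states the stability theorem, which is proved in section \ref{StabProof}. Beams are constructed in section \ref{BeamSection}, and their profile is chosen in section \ref{DataSection}. Theorems \ref{Thm1}--\ref{Thm4} are proved in section \ref{IPsection}.

\section{Stability of smooth solutions}\label{StabSection}

We need two stability results. The first is that of Step 1.

\begin{theorem}[Weak-strong stability]\label{StabThm}
Let $(\psi,A)$ be a charge class solution on $[0,T]$ with datum $\fu\in\fD(H^{-1})$.
\begin{itemize}
\item[(i)] The charge is conserved, and with an absolute constant $C$,
\[
  \norm{(\bE,\bB)(t)}_{H^{-1}}\le C\norm{(\bE_0,\bB_0)}_{H^{-1}}+C(1+\sqrt t)\norm{\psi_0}_{L^2}^2 .
\]
\item[(ii)] A gauge transformation with $\chi(0)=0$ turns $(\psi,A)$ into a charge class solution in the Coulomb gauge $A_0=-\Delta^{-1}\rho$, $\bA=\Delta^{-1}\nabla\times\bB$.
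\item[(iii)] Let $\widetilde\fu$ be a regular datum whose smooth evolution exists on $[0,T]$. If the distance from $\fu$ to $\widetilde\fu$ in $\fD(H^{-1})$ is $\delta\le1$, then, with both solutions in the Coulomb gauge,
\[
  \sup_{0\le t\le T}\left(\norm{(\psi-\widetilde\psi)(t)}_{L^2}+\norm{(\bE-\widetilde\bE,\bB-\widetilde\bB)(t)}_{H^{-1}}\right)\le\widetilde C\delta,
\]
where $\widetilde C$ depends only on $\widetilde\fu$, $T$ and $M$.
\end{itemize}
\end{theorem}

The second result concerns the reduced system. Let
\[
  \norm{f}_W=(2\pi)^{-3}\norm{\widehat f\,}_{L^1},\qquad \norm{f}_{W^{-1}}=(2\pi)^{-3}\norm{\langle\xi\rangle^{-1}\widehat f\,}_{L^1}.
\]
The Wiener algebra $W$ satisfies $H^2\subset W\subset L^\infty$, and for $f\in C_c^\infty$ and $\eta\in\R^3$,
\begin{equation}\label{Modulation}
  \norm{e^{i\eta\cdot x}f}_W=\norm{f}_W,\qquad
  \norm{e^{i\eta\cdot x}f}_{W^{-1}}\le C\langle\eta\rangle^{-1}\norm{\langle\xi\rangle\widehat f\,}_{L^1}.
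\end{equation}

\begin{lemma}\label{WienerLemma}
Given $T,L>0$ there are $\epsilon_0,C>0$ with the following property. Let $(\widetilde\psi,\widetilde A)\in C^\infty([0,T];H^\infty)$ have norm at most $L$ in $C([0,T];W)$, and let $\epsilon\le\epsilon_0$. Suppose that $(\widetilde\psi,\widetilde A)$ solves the two equations in \eqref{Reduced} up to errors of norm at most $\epsilon$ in $L^1([0,T];W)$ and $L^1([0,T];W^{-1})$, respectively. Take any $H^\infty$ data within $\epsilon$ of $(\widetilde\psi,\widetilde A,\partial_t\widetilde A)(0)$ in $W\times W\times W^{-1}$. Then the solution of \eqref{Reduced} with these data exists in $C^\infty([0,T];H^\infty)$, and
\[
  y(t):=\norm{(\psi-\widetilde\psi)(t)}_W+\norm{(A-\widetilde A)(t)}_W\le C\epsilon\qquad(0\le t\le T).
\]
\end{lemma}

\begin{proof}
A local solution exists by contraction in $H^k\times H^k\times H^{k-1}$, $k\ge2$. By Gr\"onwall's inequality and the estimate $\norm{fg}_{H^k}\le C\norm{f}_{L^\infty}\norm{g}_{H^k}+C\norm{f}_{H^k}\norm{g}_{L^\infty}$, it continues in $H^\infty$ as long as $(\psi,A)$ stays bounded in $L^\infty$.

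The free Dirac propagator has a unitary symbol, so it is an isometry of $W$. Moreover $\abs{\sin(t\abs\xi)}/\abs\xi\le C_T\langle\xi\rangle^{-1}$ for $t\le T$. Duhamel's formula therefore gives
\[
  y(t)\le C_T\epsilon+C_T\int_0^t(L+y(s))\,y(s)\,ds .
\]
As long as $y\le1$, this implies $y\le C_Te^{C_T(L+1)T}\epsilon$. If $\epsilon_0$ makes the right side at most $1/2$, the bound and the solution extend to $[0,T]$ by continuity.
\end{proof}

\section{The Dirac projections and high-frequency beams}\label{BeamSection}

\subsection{Projections}

For a unit vector $\omega\in\R^3$, the matrix $\omega\cdot\alpha=\sum_j\omega_j\alpha^j$ is hermitian with square $I$. This proves the inequality in \eqref{Causal}. Let
\[
  \Pi(\omega)=\tfrac12(I+\omega\cdot\alpha),\qquad (\ell^\mu(\omega))=(1,\omega).
\]
The anticommutators of $\omega\cdot\alpha$ with $\alpha^j$ and $\beta$ are $2\omega_jI$ and $0$. Multiplying these relations on both sides by the projection $\Pi(\omega)$, we get
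\begin{equation}\label{Proj}
  \Pi(\omega)\alpha^\mu\Pi(\omega)=\ell^\mu(\omega)\Pi(\omega),\qquad \Pi(\omega)\beta\Pi(\omega)=0 .
\end{equation}

\subsection{Beams}

Fix finitely many distinct unit vectors $\omega_k$, unit spinors $v_k$ with $\Pi(\omega_k)v_k=v_k$, and scalar functions $f_k\in C_c^\infty(\R^3)$. For $N\ge1$ put
\begin{equation}\label{BeamData}
  \psi_0^N=\sum_k e^{iN\omega_k\cdot x}f_k(x)v_k .
\end{equation}
Given real $a,b\in H^\infty$, let $A^\infty$ solve the linear problem
\begin{equation}\label{Ainfty}
  \square A^\infty_\mu=\sum_k\ell_\mu(\omega_k)\abs{f_k(x-t\omega_k)}^2,\qquad (A^\infty,\partial_tA^\infty)(0)=(a,b),
\end{equation}
and define
\begin{equation}\label{Phase}
\begin{aligned}
  \Phi_k(t,x)&=\int_0^t\ell^\mu(\omega_k)A^\infty_\mu(s,x-(t-s)\omega_k)\,ds,\\
  \phi_k(t,x)&=e^{i\Phi_k(t,x)}f_k(x-t\omega_k)v_k .
\end{aligned}
\end{equation}

\begin{lemma}[Geometric optics]\label{BeamLemma}
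Let $T>0$. For large $N$, the solution $(\psi^N,A^N)$ of \eqref{Reduced} with data $(\psi_0^N,a,b)$ exists in $C^\infty([0,T];H^\infty)$, and in $C([0,T];W)$,
\[
  \psi^N=\sum_ke^{iN(\omega_k\cdot x-t)}\phi_k+O(N^{-1}),\qquad A^N=A^\infty+O(N^{-1}).
\]
\end{lemma}

\begin{proof}
Let $\mathcal L=\alpha^\mu(\partial_\mu-iA^\infty_\mu)+iM\beta$ and $\theta_k=\omega_k\cdot x-t$. By \eqref{Proj} and \eqref{Phase},
\[
  \Pi(\omega_k)\mathcal L\phi_k=\ell^\mu(\omega_k)(\partial_\mu-iA_\mu^\infty)\phi_k=0,
\]
so $(\omega_k\cdot\alpha-I)\mathcal L\phi_k=-2\mathcal L\phi_k$. For any $\phi$,
\[
  \mathcal L(e^{iN\theta_k}\phi)=e^{iN\theta_k}\bigl(iN(\omega_k\cdot\alpha-I)\phi+\mathcal L\phi\bigr).
\]
Hence
\[
  \widetilde\psi=\sum_ke^{iN\theta_k}\Bigl(\phi_k+\frac{\mathcal L\phi_k}{2iN}\Bigr)
  \quad\text{satisfies}\quad
  \mathcal L\widetilde\psi=\frac1{2iN}\sum_ke^{iN\theta_k}\mathcal L^2\phi_k .
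\]
The $\phi_k$ are smooth, compactly supported and independent of $N$. By \eqref{Modulation}, $\widetilde\psi$ is bounded in $W$ and $\mathcal L\widetilde\psi=O(N^{-1})$ in $W$. Next, \eqref{Proj} gives, up to $O(N^{-1})$ in $W$,
\[
  \widetilde\psi^*\alpha^\mu\widetilde\psi=\sum_k\ell^\mu(\omega_k)\abs{f_k(x-t\omega_k)}^2+\sum_{k\neq l}e^{iN(\omega_l-\omega_k)\cdot x}\phi_k^*\alpha^\mu\phi_l .
\]
The last sum is $O(N^{-1})$ in $W^{-1}$, by \eqref{Modulation}. All these bounds are uniform on $[0,T]$, and we conclude by applying Lemma \ref{WienerLemma} to $(\widetilde\psi,A^\infty)$.
\end{proof}

\subsection{Adding beams to a regular datum}

The constants in Lemma \ref{BeamLemma} depend on the profiles $f_k$, but the time $T$ is arbitrary. For this reason, beams of small charge can be added to a datum with a lifespan that does not depend on their shape.

\begin{lemma}\label{GlueLemma}
Let $(\psi_0,\bE_0,\bB_0)$ be regular, with $\psi_0=0$ for $\abs x\le5R$. There are $\tau_0\in(0,R]$ and $q_0>0$ such that the following holds. Suppose the $f_k$ have disjoint supports in $\{\abs x\le R\}$, and $\sigma=\sum_k\abs{f_k}^2$ satisfies $\int\sigma\,dx\le q_0$. Then
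\begin{equation}\label{Glued}
  \fu^N=(\psi_0+\psi_0^N,\ \bE_0+\cC\sigma,\ \bB_0)
\end{equation}
is a regular datum, and for large $N$ its smooth evolution exists on $[0,\tau_0]$. For $\abs x\le4R$ it coincides with the solution of Lemma \ref{BeamLemma} for $a=(0,\mathbf a)$, $b=(0,\bE_0+\cC\sigma)$.
\end{lemma}

\begin{proof}
The supports are disjoint, so $\abs{\psi_0+\psi_0^N}^2=\abs{\psi_0}^2+\sigma$ and \eqref{Constraints} holds. Since $\abs\xi^{-1}$ is locally square integrable,
\begin{equation}\label{CoulombHk}
  \norm{\cC\sigma}_{H^k}\le C_k(\norm{\sigma}_{L^1}+\norm{\sigma}_{H^k}),
\end{equation}
so $\fu^N$ is regular.

Let $\vartheta$ be smooth, equal to $0$ for $\abs x\le3R/2$ and to $1$ for $\abs x\ge2R$. The kernel of $\cC$ is $x/(4\pi\abs x^3)$, hence $\norm{\vartheta\cC\sigma}_{H^2}\le C_R\norm{\sigma}_{L^1}$. Choose $\tau_0\le R$ within the lifespan of the unperturbed datum. By Lemma \ref{WienerLemma}, if $q_0$ is small, then \eqref{Reduced} has a smooth solution on $[0,\tau_0]$ with data $\psi_0$, $(0,\mathbf a)$, $(0,\bE_0+\vartheta\cC\sigma)$. Call it the outer solution, and call the solution from Lemma \ref{BeamLemma} the inner one.

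The data \eqref{ReducedData} belonging to $\fu^N$ agree with the outer data for $\abs x\ge2R$, and with the inner data for $\abs x\le5R$. By finite speed of propagation, the two solutions agree for $3R\le\abs x\le4R$, $t\le\tau_0$. They therefore patch together to the smooth evolution of $\fu^N$.
\end{proof}

\section{Data for ill-posedness}\label{DataSection}

\subsection{Density of regular data}

The Gauss law is nonlinear in $\psi_0$, so density requires an argument.

\begin{lemma}\label{DenseLemma}
Regular data are dense in $\fD(Z)$. If $Y$ is critical and $x_0\in\R^3$, the regular data with $\psi_0=0$ near $x_0$ are dense in $\fD(Y)$.
\end{lemma}

\begin{proof}
Write $\bE_0=P\bE_0+\cC\rho$ with $\rho=\abs{\psi_0}^2$. We approximate $P\bE_0$ and $\bB_0$ by restricting their Fourier transforms to $1/n\le\abs\xi\le n$. It remains to find $\psi_n\in C_c^\infty$ with $\psi_n\to\psi_0$ in $L^2$ and $\cC\abs{\psi_n}^2\to\cC\rho$ in $Z$. We may assume $\psi_0\ne0$.

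The functions $e^{\Delta/n}\rho$ are strictly positive and lie in $L^1\cap H^\infty$. They tend to $\rho$ in $L^1$, and $\cC e^{\Delta/n}\rho=e^{\Delta/n}\cC\rho\to\cC\rho$ in $Z$. Take $\vartheta\in C_c^\infty$ with $0\le\vartheta\le1$ and $\vartheta=1$ near $0$, and set $\rho_n=\vartheta(x/R_n)^2e^{\Delta/n}\rho$. If $R_n\to\infty$ fast enough, then $\rho_n\to\rho$ in $L^1$, and $\cC\rho_n\to\cC\rho$ in $Z$ by \eqref{CoulombHk}. Moreover $\sqrt{\rho_n}\in C_c^\infty$, and $\sqrt{\rho_n}\to\sqrt\rho$ in $L^2$ because $\abs{\sqrt{\rho_n}-\sqrt\rho}^2\le\abs{\rho_n-\rho}$.

Write $\psi_0=\sqrt\rho\,z$, where $z$ is a measurable map into the unit sphere of $\C^4$. Some point of the sphere has a preimage of measure zero. Using stereographic projection from that point, we find smooth maps $z_n$ into the sphere with $z_n\to z$ almost everywhere. Then $\psi_n=\sqrt{\rho_n}\,z_n$ has the required properties.

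For the last assertion, multiply the spinor of a regular datum by $1-\vartheta(n(x-x_0))$ and change the Coulomb part of $\bE_0$ accordingly. The densities converge in $L^1\cap L^2$, so by \eqref{CoulombHk} the Coulomb fields converge in $L^2\subset Y$.
\end{proof}

\subsection{A radiating plate}

Fix a real radial $g\in C_c^\infty(\R^3)$, supported in $\abs x\le1/2$, with $\int g^2\,dx=1$. Its square has a Schwartz Fourier transform $G$, and $G(\xi)\ge\cos1>1/2$ for $\abs\xi\le2$. Write $x=(x_1,x')$ and $\nabla'=(\partial_2,\partial_3)$, and let $\be_1,\be_2,\be_3$ be the standard basis. For large dyadic $\lambda$ put
\[
  h_\lambda(x)=\lambda\,g(\lambda x_1,\lambda^{1/2}x'),\qquad \sigma_\lambda=h_\lambda^2 .
\]
Thus $\int\sigma_\lambda\,dx=1$ and $\widehat{\sigma_\lambda}(\xi)=G(\xi_1/\lambda,\xi'/\lambda^{1/2})$. Let $u_\lambda$ solve
\[
  \square u_\lambda=\sigma_\lambda(x-t\be_1),\qquad u_\lambda(0)=\partial_tu_\lambda(0)=0 .
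\]
Finally, set
\[
  \Lambda(\lambda)=
  \begin{cases}
    (\log\lambda)^{1/2+1/p}&\text{if $Y=B^{-1/2}_{2,p}$},\\
    \lambda^{r+1/2}&\text{if $Y=H^r$, $r>-1/2$}.
  \end{cases}
\]

\begin{lemma}\label{PlateLemma}
As $\lambda\to\infty$, $\norm{\cC\sigma_\lambda}_Y=o(\Lambda(\lambda))$. For each $\tau>0$ there is $c>0$ such that, for all large $\lambda$,
\[
  \norm{\nabla'u_\lambda(t)}_Y\ge c\,\Lambda(\lambda)\qquad(\tau/2\le t\le\tau).
\]
\end{lemma}

\begin{proof}
Since $\abs{\widehat{\sigma_\lambda}(\xi)}\le C\langle\xi/\lambda\rangle^{-1}$, we have $\nu^{-1/2}\norm{\cC\sigma_\lambda}_{(\nu)}\le C\min(1,\lambda/\nu)$. In the critical case this gives $\norm{\cC\sigma_\lambda}_Y\le C(\log\lambda)^{1/p}$. For $r>-1/2$, the substitution $\xi=\lambda\eta$ in the region $\abs\xi\ge1$ gives
\[
  \norm{\cC\sigma_\lambda}_{H^r}^2\le C+C\lambda^{2r+1}\int_{\R^3}\abs\eta^{2r-2}\abs{G(\eta_1,\lambda^{1/2}\eta')}^2\,d\eta .
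\]
As $2r-2>-3$, the integral tends to zero by dominated convergence. This proves the first assertion.

For the second, put $\kappa=\abs\xi-\xi_1=\abs{\xi'}^2/(\abs\xi+\xi_1)$. By Duhamel's formula,
\[
  \widehat{u_\lambda}(t,\xi)=\frac{\widehat{\sigma_\lambda}(\xi)}{2i\abs\xi}
  \left(e^{it\abs\xi}\int_0^te^{-is(\abs\xi+\xi_1)}\,ds-e^{-it\abs\xi}\int_0^te^{is\kappa}\,ds\right).
\]
Let $\xi_1>0$. The first integral has modulus at most $2/\abs\xi$. The second has modulus $2\abs{\sin(t\kappa/2)}/\kappa$, and $\kappa\le\abs{\xi'}^2/\abs\xi$. Therefore
\begin{equation}\label{Pointwise}
  \abs{\xi'}\abs{\widehat{u_\lambda}(t,\xi)}+\frac{\abs{\widehat{\sigma_\lambda}(\xi)}}{\abs\xi}
  \ge\abs{\widehat{\sigma_\lambda}(\xi)}\,\frac{\abs{\sin(t\kappa/2)}}{\abs{\xi'}} .
\end{equation}

For dyadic $\nu$ with $2\lambda^{1/2}\le\nu\le\lambda/2$, consider
\[
  \Gamma_\nu=\{\nu\le\xi_1\le3\nu/2,\ \abs{\xi'}\le\lambda^{1/2}\}\subset\{\nu\le\langle\xi\rangle<2\nu\}.
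\]
On this set $\widehat{\sigma_\lambda}\ge1/2$. Fix $\xi_1$ and let $k=\abs{\xi'}$ increase from $0$ to $\lambda^{1/2}$. Then $\kappa$ increases from $0$ to at least $\lambda/(4\nu)$, and
\[
  \frac{d\kappa}\kappa=\frac{\abs\xi+\xi_1}{\abs\xi}\,\frac{dk}k\le2\,\frac{dk}k .
\]
Using polar coordinates in $\xi'$, we obtain for $\tau/2\le t\le\tau$
\[
  \int_{\Gamma_\nu}\frac{\sin^2(t\kappa/2)}{\abs{\xi'}^2}\,d\xi
  \ge\frac{\pi\nu}2\int_0^{\lambda/(4\nu)}\sin^2(t\kappa/2)\,\frac{d\kappa}\kappa
  \ge c_\tau\,\nu\log\frac\lambda\nu .
\]
With \eqref{Pointwise} this yields
\[
  \norm{\nabla'u_\lambda(t)}_{(\nu)}+\norm{\cC\sigma_\lambda}_{(\nu)}\ge c_\tau'\,\nu^{1/2}\bigl(\log(\lambda/\nu)\bigr)^{1/2}.
\]
In the critical case we take the $\ell^p$ norm over the dyadic $\nu\in[2\lambda^{1/2},\lambda^{3/4}]$, whose number is comparable to $\log\lambda$. For $r>-1/2$ we use only $\nu=\lambda/2$. In both cases $\norm{\nabla'u_\lambda(t)}_Y+\norm{\cC\sigma_\lambda}_Y\ge c\Lambda(\lambda)$, and the first assertion lets us drop the second term.
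\end{proof}

\section{Proof of ill-posedness}\label{IPsection}

We use two standard properties of $Y$. Multiplication by a function in $C_c^\infty$ is bounded on $Y$, and the norm of $Y$ is lower semicontinuous under convergence in $\mathcal D'(\R^3)$. By Fatou's lemma, the latter implies
\begin{equation}\label{Fatou}
  \int_0^\tau\norm{f(t)}_Y\,dt\le\liminf_{n\to\infty}\int_0^\tau\norm{f_n(t)}_Y\,dt
\end{equation}
whenever $f_n(t)\to f(t)$ in $\mathcal D'(\R^3)$ for almost every $t$.

\subsection{Proof of Theorem \ref{Thm2}}

By Lemma \ref{DenseLemma} and a translation, we may assume that $\fu$ is regular, and that $\psi_0=0$ and $\zeta$ has no zeros in a ball $\abs x\le5R$. (If $\zeta=1$, any ball outside the support of $\psi_0$ will do.) Take $\tau_0,q_0$ from Lemma \ref{GlueLemma} and fix $0<\tau<\min(\tau_0,\varepsilon)$.

We add a single beam, with $\omega_1=\be_1$ and $f_1=\sqrt{q_\lambda}\,h_\lambda$, where
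\[
  q_\lambda=\bigl((1+\norm{\cC\sigma_\lambda}_Y)\,\Lambda(\lambda)\bigr)^{-1/2}.
\]
By Lemma \ref{PlateLemma}, as $\lambda\to\infty$,
\begin{equation}\label{q}
  q_\lambda\to0,\qquad q_\lambda\norm{\cC\sigma_\lambda}_Y\to0,\qquad q_\lambda\Lambda(\lambda)\to\infty .
\end{equation}
So for large $\lambda$, Lemma \ref{GlueLemma} applies, and the datum \eqref{Glued} is within $\varepsilon$ of $\fu$ for every $N$.

The spatial part of the solution of \eqref{Ainfty} is
\[
  \bA^\infty=\bA^{\mathrm{free}}+q_\lambda\frac{\sin(t\abs\nabla)}{\abs\nabla}\cC\sigma_\lambda-q_\lambda u_\lambda\be_1,
\]
where $\bA^{\mathrm{free}}$ is the free wave with data $(\mathbf a,\bE_0)$. The middle term is a gradient, so
\[
  -\nabla\times\bA^\infty=\bB^{\mathrm{free}}+q_\lambda(0,\partial_3u_\lambda,-\partial_2u_\lambda),
\]
with $\bB^{\mathrm{free}}$ smooth and independent of $\lambda$. For $t\le\tau$, $u_\lambda$ is supported in $\abs x\le2R$.

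Choose $\zeta_1\in C_c^\infty(\{\abs x<4R\})$ equal to $1$ for $\abs x\le2R$. Since $\zeta_1/\zeta\in C_c^\infty$, we have $\norm{\zeta_1f}_Y\le C_1\norm{\zeta f}_Y$ for all $f$. Let $\bB^N$ be the magnetic field of the smooth evolution of \eqref{Glued}. By Lemmas \ref{BeamLemma} and \ref{GlueLemma}, $\zeta_1\bB^N(t)\to-\zeta_1\nabla\times\bA^\infty(t)$ in $\mathcal D'$ as $N\to\infty$. From \eqref{Fatou} and Lemma \ref{PlateLemma},
\[
  C_1\liminf_{N\to\infty}\int_0^\tau\norm{\zeta\bB^N(t)}_Y\,dt
  \ge\frac{c\tau}2q_\lambda\Lambda(\lambda)-\int_0^\tau\norm{\zeta_1\bB^{\mathrm{free}}(t)}_Y\,dt .
\]
By \eqref{q} the right side tends to infinity with $\lambda$. We choose first $\lambda$ and then $N$ large. \qed

\subsection{Proof of Theorem \ref{Thm1}}

Fix $\zeta$ as in Theorem \ref{Thm2} and $n\in\mathbb N$. Consider the regular data $\widetilde\fu$ whose smooth evolution exists on some $[0,\tau]$ with $\tau<1/n$ and satisfies $\int_0^\tau\norm{\zeta\widetilde\bB}_Y\,dt>n$. By Theorem \ref{Thm2} they are dense in $\fD(Y)$. For each of them, \eqref{Fatou} provides $\eta>0$ such that
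\begin{equation}\label{Persist}
  \norm{\bB-\widetilde\bB}_{L^\infty([0,\tau];H^{-1})}\le\eta
  \quad\implies\quad
  \int_0^\tau\norm{\zeta\bB(t)}_Y\,dt>n .
\end{equation}
With $\widetilde C$ from Theorem \ref{StabThm}(iii) on $[0,\tau]$, let $U(\widetilde\fu)$ be the open ball in $\fD(H^{-1})$ with centre $\widetilde\fu$ and radius $\min(1,\eta/\widetilde C)$. Every charge class solution on $[0,\tau]$ with datum in $U(\widetilde\fu)$ satisfies the hypothesis of \eqref{Persist}. By weak-$*$ compactness, so does every distributional limit of the magnetic fields of such solutions.

Let $\mathcal O_{n,\zeta}$ be the union of the sets $U(\widetilde\fu)\cap\fD(Y)$. It is open and dense in $\fD(Y)$. Suppose $\fu\in\bigcap_n\mathcal O_{n,\zeta}$, and let $\bB$ be a field on $[0,T]$ of either kind described in the theorem. Then $\int_0^T\norm{\zeta\bB}_Y\,dt>n$ for every $n>1/T$, so the integral is infinite.

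We let $\mathcal G$ be the intersection of the $\mathcal O_{n,\zeta}$ over all $n$ and over the following countable family of $\zeta$. It contains the constant $1$ and, if $Y$ is critical, one nonzero test function supported in each ball with rational centre and radius. By Baire's theorem, $\mathcal G$ is a dense $G_\delta$. Finally, for critical $Y$ and any nonzero $\zeta\in C_c^\infty$, some member $\zeta_1$ of the family is supported in $\{\zeta\ne0\}$, and then $\norm{\zeta_1\bB}_Y\le C\norm{\zeta\bB}_Y$. \qed

\subsection{Proof of Theorem \ref{Thm3}(i)}

We let two beams collide, and shift their interference fringes by placing a small extra charge just behind one of them.

Pick a regular datum in $\Omega$. After a translation, $\psi_0=0$ for $\abs x\le5$. Apply Lemma \ref{GlueLemma} with $R=1$, and let $0<T\le\min(\tau_0,1/4)$. Since $r<-1/2$, we have $\norm{\cC\sigma}_{H^r}\le C\norm{\sigma}_{L^1}$. We can therefore fix $0<q\le q_0/3$ so that the data \eqref{Glued} lie in $\Omega$ whenever $\int\sigma\,dx\le3q$.

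Take $\omega_1=\be_1$, $\omega_2=-\be_1$, a unit spinor $v_1$ with $\alpha^1v_1=v_1$, and $v_2=\alpha^2v_1$. Then $\alpha^1v_2=-v_2$, $v_1\perp v_2$ and $\alpha^2v_2=v_1$. For small $\varepsilon>0$ and $0\le\eta\le q$, put $g_\varepsilon(x)=\varepsilon^{-3/2}g(x/\varepsilon)$ and
\[
  f_1=\sqrt\eta\,g_\varepsilon(x)+\sqrt q\,g_\varepsilon(x-3\varepsilon\be_1),\qquad
  f_2=\sqrt q\,g_\varepsilon\bigl(x-(2T+3\varepsilon)\be_1\bigr).
\]
The three bumps have disjoint supports. Denote the resulting datum \eqref{Glued} by $\fu^{N,\eta}$. Its distance from $\fu^{N,0}$ is $O(\sqrt\eta)$, uniformly in $\varepsilon$ and $N$.

At time $T$ the two bumps of charge $q$ occupy the same ball $D$, with centre $x_\varepsilon=(T+3\varepsilon)\be_1$ and radius $\varepsilon/2$. By Lemma \ref{BeamLemma}, for fixed $\varepsilon,\eta$ and uniformly in $x\in D$,
\begin{equation}\label{Fringes}
  \psi^*\alpha^2\psi(T,x)=2q\,g_\varepsilon(x-x_\varepsilon)^2\cos\bigl(2Nx_1+\Theta_\eta(x)\bigr)+O(N^{-1}),
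\end{equation}
where $\Theta_\eta=(\Phi_1-\Phi_2)(T,\cdot)$ does not depend on $N$.

The extra charge adds a term $\eta V$ to $A^\infty$. The source of $V$ is supported in $\abs x\le t+\varepsilon/2$. Its data are $V(0)=0$ and $\partial_tV(0)=(0,\cC g_\varepsilon^2)$, and by Newton's theorem $\cC g_\varepsilon^2$ equals the harmonic field $x/(4\pi\abs x^3)$ for $\abs x>\varepsilon/2$. By finite speed of propagation,
\[
  V_0=0,\qquad V_1=\frac{t\,x_1}{4\pi\abs x^3}\qquad\text{for }\abs x>t+\varepsilon/2 .
\]
Write $x\in D$ as $T\be_1+z$, so that $\abs{z-3\varepsilon\be_1}\le\varepsilon/2$. Both rays in \eqref{Phase} lie in the region just described, and
\[
  \Theta_\eta(x)-\Theta_0(x)=\eta\int_0^T\Bigl(V_1(s,z+s\be_1)+V_1\bigl(s,z+(2T-s)\be_1\bigr)\Bigr)\,ds .
\]
The first term of the integrand is $O(1/\varepsilon)$ for $s\le\varepsilon$, and equals $(4\pi s)^{-1}+O(\varepsilon s^{-2})$ for $s\ge\varepsilon$. The second is $O(1/T)$. So the integral is $(4\pi)^{-1}\log(T/\varepsilon)+O(1)$, uniformly in $D$. We choose
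\[
  \eta=\frac{4\pi^2}{\log(T/\varepsilon)},\qquad\text{so that}\qquad \Theta_\eta-\Theta_0=\pi+O(\eta).
\]

By \eqref{Fringes}, the $L^1$ distance at time $T$ between the currents belonging to $\fu^{N,\eta}$ and $\fu^{N,0}$ is at least
\[
  4q\int g_\varepsilon(x-x_\varepsilon)^2\cos^2(2Nx_1+\Theta_0)\,dx-Cq\eta-C_\varepsilon N^{-1}.
\]
By the Riemann-Lebesgue lemma this tends to $2q-Cq\eta$ as $N\to\infty$. We now take $\varepsilon_n\to0$, so that $\eta_n\to0$, and then $N_n$ so large that the distance is at least $q$. \qed

\subsection{Proof of Theorem \ref{Thm3}(ii)}

Choose $\omega=\pm\be_1$ and a real $h\in C_c^\infty$ with $h\,\Pi(-\omega)\psi_0\neq0$. Consider the divergence-free free wave
\[
  \bU^N=\re\bigl(e^{-it\abs\nabla}P(e^{iN\omega\cdot x}h\,\be_2)\bigr).
\]
By dominated convergence on the Fourier side,
\begin{equation}\label{Light}
  \bU^N=\cos\bigl(N(\omega\cdot x-t)\bigr)h(x-t\omega)\be_2+o(1)\quad\text{in }C([0,T];W).
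\end{equation}
Define $\fu_N$ by adding $\bU^N(0)$ to $\mathbf a$ and $\partial_t\bU^N(0)$ to $\bE_0$. This datum is regular. Its distance from $\fu$ is at most $C\norm{e^{iN\omega\cdot x}h}_{H^{r+1}}$, which tends to zero as $r<-1$. The perturbation has norm at most $C\norm{h}_W$ in $W\times W^{-1}$. After multiplying $h$ by a small constant, Lemma \ref{WienerLemma} shows that the smooth evolutions $(\psi_N,A_N)$ exist on $[0,T]$ and are uniformly bounded.

Suppose that $\psi_N\to\psi$ in $C([0,T];L^2)$. Then the currents converge in the same space, and so $A_N-A-(0,\bU^N)\to0$ there. Multiply equation \eqref{Dirac} for $\psi_N$ by $e^{-iN(\omega\cdot x-t)}\varphi\,\Pi(\omega)$, where $\varphi\in C_c^\infty((0,T)\times\R^3)$, and integrate by parts. The term of order $N$ vanishes, since $\Pi(\omega)(\omega\cdot\alpha-I)=0$. By \eqref{Light} and the Riemann-Lebesgue lemma, all that remains as $N\to\infty$ is
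\[
  \iint\varphi(t,x)\,h(x-t\omega)\,\Pi(\omega)\alpha^2\psi\,dx\,dt=0 .
\]
But $\Pi(\omega)\alpha^2=\alpha^2\Pi(-\omega)$ and $\varphi$ is arbitrary. Letting $t\to0$ we get $h\,\Pi(-\omega)\psi_0=0$, a contradiction. \qed

\medskip
The conclusion holds equally in the Coulomb gauge used in Theorem \ref{StabThm}. Indeed, for smooth evolutions $A_0$ solves $\square A_0=\rho$ with zero data. The gauge function \eqref{Chi} below is then a continuous function of $\rho\in C([0,T];L^1)$, with values in $C([0,T];L^1_{\mathrm{loc}})$. So the spinors converge in one gauge if and only if they converge in the other.

\subsection{Proof of Theorem \ref{Thm4}}

Suppose $S$ exists. Pick $\psi_0\in\Omega_0\cap C_c^\infty$ and a nonzero spinor $\phi\in C_c^\infty(\{\abs x<1/4\})$, and set
\[
  \psi_{0,n}=\psi_0+(\log n)\,n^{d/2}\phi(nx).
\]
Then $\psi_{0,n}\to\psi_0$ in $L^p$ for $1\le p<2$, and by Sobolev embedding in $H^s$ for $s<0$. The charge $Q_n$ of $\psi_{0,n}$ in $\abs x\le1/4$ tends to infinity.

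Let $(\psi_n,A_n)=S[\psi_{0,n}]$ for large $n$, and $T_1=\min(T,1/4)$. By \eqref{Causal}, which holds in every dimension, the charge of $\psi_n(t)$ in $\abs x\le1/4+t$ is nondecreasing for $t\le T_1$. Take a test function $\varphi\ge0$ in $\mathrm{Int}\,K_T$ which equals $1$ for $T_1/3\le t\le2T_1/3$, $\abs x\le1/2$. Then
\[
  \langle (A_n)_0,\square\varphi\rangle=\iint\abs{\psi_n}^2\varphi\,dx\,dt\ge\frac{T_1Q_n}3\to\infty,
\]
which contradicts the continuity of $S$ at $\psi_0$. \qed

\section{Proof of stability}\label{StabProof}

It remains to prove Theorem \ref{StabThm}.

\subsection{A null flux estimate}

The next lemma is the main estimate. It uses no equation for the spinor, only the two properties in \eqref{Causal}, and it allows a source in the first of them.

\begin{lemma}\label{FluxLemma}
Let $\rho,\bj\in C([0,T];L^1(\R^3))$ be real, with
\[
  \abs{\bj}\le\rho,\qquad \partial_t\rho+\nabla\cdot\bj=F\in L^1((0,T)\times\R^3).
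\]
Put $m(t)=\norm{\rho(0)}_{L^1}+\int_0^t\norm{F(s)}_{L^1}\,ds$. Then $\norm{\rho(t)}_{L^1}\le m(t)$, and the solution of $\square\bU=P\bj$ with zero data satisfies
\[
  \norm{(\partial_t\bU,\nabla\bU)(t)}_{H^{-1}}\le C\sqrt t\,m(t).
\]
\end{lemma}

\begin{proof}
Fix $t$ and a unit vector $\omega$. Let $\eta\colon\R\to[0,1]$ be smooth, with $\eta'$ compactly supported. As $\rho$, $\bj$ and $F$ are integrable, we may test the continuity equation with $\eta(\omega\cdot x-s)$. This gives
\begin{equation}\label{Tested}
  \left[\int\rho\,\eta\,dx\right]_{s=0}^{s=t}+\int_0^t\!\!\int(\rho-\omega\cdot\bj)\,\eta'\,dx\,ds=\int_0^t\!\!\int F\eta\,dx\,ds .
\end{equation}
The choice $\eta=1$ proves $\norm{\rho(t)}_{L^1}\le m(t)$.

For $f\in L^1((0,t)\times\R^3)$, define $R_\omega f\in L^1(\R)$ by integration over null hyperplanes:
\[
  R_\omega f(y)=\int_0^t\int_{\omega\cdot x=y+s}f(s,x)\,dS(x)\,ds .
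\]
In \eqref{Tested}, $\eta'$ can be any nonnegative test function of integral $1$. It follows that
\begin{equation}\label{Flux}
  0\le R_\omega(\rho-\omega\cdot\bj)\le m(t)\quad\text{almost everywhere}.
\end{equation}
Let $\bj_\omega$ be the component of $\bj$ orthogonal to $\omega$. Since $\abs\bj\le\rho$,
\[
  \abs{\bj_\omega}^2\le\rho^2-(\omega\cdot\bj)^2\le2\rho\,(\rho-\omega\cdot\bj).
\]
By the Cauchy-Schwarz inequality and \eqref{Flux}, $\abs{R_\omega\bj_\omega}^2\le2m(t)R_\omega\rho$. Integrating in $y$,
\begin{equation}\label{Radon}
  \norm{R_\omega\bj_\omega}_{L^2(\R)}^2\le2m(t)\int_0^t\norm{\rho(s)}_{L^1}\,ds\le2t\,m(t)^2 .
\end{equation}

On the other hand, Duhamel's formula gives
\[
  \abs{\partial_t\widehat\bU(t,\xi)}^2+\abs\xi^2\abs{\widehat\bU(t,\xi)}^2=\frac12\sum_\pm\left\vert\int_0^te^{\pm is\abs\xi}\,\widehat{P\bj}(s,\xi)\,ds\right\vert^2 .
\]
As $\bj$ is real, the two terms are exchanged by $\xi\to-\xi$. For $\xi=k\omega$ with $k>0$, the integral with the plus sign is the one-dimensional Fourier transform of $R_\omega\bj_\omega$ at $k$. We divide by $\abs\xi^2$, integrate in polar coordinates, and use Plancherel's theorem in $k$ together with \eqref{Radon}:
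\[
  \int_{\R^3}\frac{\abs{\partial_t\widehat\bU}^2+\abs\xi^2\abs{\widehat\bU}^2}{\abs\xi^2}\,d\xi
  \le2\pi\int_{\mathbb S^2}\norm{R_\omega\bj_\omega}_{L^2(\R)}^2\,d\omega\le16\pi^2\,t\,m(t)^2 .
\]
Since $\langle\xi\rangle^{-1}\le\abs\xi^{-1}$, the lemma follows.
\end{proof}

We also need the energy inequality for the wave equation in $H^{-1}$, and two elementary bounds. For any ball $D$,
\begin{equation}\label{Elementary}
  \norm{\cC\sigma}_{H^{-1}}\le C\norm{\sigma}_{L^1},\qquad
  \norm{\nabla\Delta^{-1}f}_{L^2(D)}\le C_D\norm{f}_{H^{-1}} .
\end{equation}
The first holds because $\abs\xi^{-1}\langle\xi\rangle^{-1}\in L^2(\R^3)$. For the second, estimate the frequencies $\abs\xi\ge1$ in $L^2$ and the frequencies $\abs\xi\le1$ in $L^\infty$.

\subsection{The a priori bound and the Coulomb gauge}

Let $(\psi,A)$ be a charge class solution. Taking the divergence of the second equation in \eqref{MD} gives $\partial_\mu J^\mu=0$ in distributions. So the charge is conserved, by \eqref{Tested}, and Lemma \ref{FluxLemma} applies with $F=0$.

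Define a potential $A'$ by
\begin{equation}\label{Coulomb}
  A_0'=-\Delta^{-1}\rho,\qquad \square\bA'=-P\bj,\qquad (\bA',\partial_t\bA')(0)=(\mathbf a,P\bE_0).
\end{equation}
Its fields are $\bE'=\partial_t\bA'+\cC\rho$ and $\bB'=-\nabla\times\bA'$. Since $\nabla\cdot\bA'=0$ and $\partial_t\cC\rho=-(\bj-P\bj)$, they solve
\[
  \partial_t\bE'=\nabla\times\bB'-\bj,\qquad\partial_t\bB'=-\nabla\times\bE'
\]
with data $(\bE_0,\bB_0)$. So do $\bE,\bB$. Solutions of this linear system are unique in $C([0,T];\mathcal D')$, as one sees by mollifying in $x$ and using the local energy inequality. Hence $(\bE,\bB)=(\bE',\bB')$. Part (i) now follows from the energy inequality, Lemma \ref{FluxLemma} and \eqref{Elementary}.

Moreover,
\begin{equation}\label{FromFields}
  A_0'=-\Delta^{-1}\nabla\cdot\bE,\qquad\bA'=\Delta^{-1}\nabla\times\bB,
\end{equation}
so $A'\in L^\infty([0,T];L^2_{\mathrm{loc}})$ by \eqref{Elementary}. Let
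\begin{equation}\label{Chi}
  \chi(t)=\int_0^t(A_0'-A_0)(s)\,ds,\qquad\chi\in C([0,T];L^2_{\mathrm{loc}}).
\end{equation}
The field $\bA'-\bA-\nabla\chi$ vanishes at $t=0$, and its time derivative is $\bE'-\bE=0$. Thus
\[
  \partial_\mu\chi=A_\mu'-A_\mu\in L^1([0,T];L^2_{\mathrm{loc}}).
\]

By dominated convergence, $\psi'=e^{i\chi}\psi$ belongs to $C([0,T];L^2)$, and $\psi'(0)=\psi_0$. Let $\chi_n$ be space-time mollifications of $\chi$. On any open set with compact closure in $(0,T)\times\R^3$, the spinor $e^{i\chi_n}\psi$ solves \eqref{Dirac} with the potential $A+\partial\chi_n$ for large $n$. There $A+\partial\chi_n\to A'$ in $L^1_tL^2_x$, and along a subsequence $\chi_n\to\chi$ almost everywhere. We may therefore pass to the limit in $L^1$ in the product term, and $(\psi',A')$ solves \eqref{Dirac}. The fields and the current are unchanged, so (ii) is proved.

\subsection{The difference estimate}

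Put both solutions in the Coulomb gauge and drop the primes. Constants may now depend on $\widetilde\fu$, $T$ and $M$. The pair $(\widetilde\psi,\widetilde A)$ is still smooth, and by finite speed of propagation $\widetilde\psi$ is supported in $[0,T]\times D$ for some ball $D$. Let $w=\psi-\widetilde\psi$. By conservation of charge and $\delta\le1$,
\begin{equation}\label{wBound}
  \norm{w(t)}_{L^2}\le C .
\end{equation}

We apply Lemma \ref{FluxLemma} to the current of $w$,
\[
  J_w^\mu=w^*\alpha^\mu w=J^\mu+\widetilde J^\mu-2\re(\widetilde\psi^*\alpha^\mu\psi),
\]
which is causal, like the current of any spinor. The currents $J$ and $\widetilde J$ are conserved. As $\widetilde\psi$ is smooth, the product rule and the two Dirac equations give
\[
  \partial_\mu(\widetilde\psi^*\alpha^\mu\psi)=i(A_\mu-\widetilde A_\mu)\,\widetilde\psi^*\alpha^\mu\psi .
\]
Since $\widetilde\psi^*\alpha^\mu\widetilde\psi$ is real, we conclude that
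\[
  \partial_\mu J_w^\mu=F:=2(A_\mu-\widetilde A_\mu)\im(\widetilde\psi^*\alpha^\mu w).
\]
Let $e(t)=\norm{(\bE-\widetilde\bE,\bB-\widetilde\bB)(t)}_{H^{-1}}$, which is bounded by part (i). By \eqref{Elementary} and \eqref{FromFields},
\begin{equation}\label{FBound}
  \norm{F(t)}_{L^1}\le C\norm{(A-\widetilde A)(t)}_{L^2(D)}\norm{w(t)}_{L^2}\le Ce(t)\norm{w(t)}_{L^2}.
\end{equation}
In particular $F$ is integrable. Set $m(t)=\delta^2+\int_0^t\norm{F(s)}_{L^1}\,ds$. Lemma \ref{FluxLemma} gives
\begin{equation}\label{wm}
  \norm{w(t)}_{L^2}\le\sqrt{m(t)} .
\end{equation}

Next we estimate $e$ from \eqref{Coulomb}. The difference of the Coulomb fields is bounded in $H^{-1}$ by $C\norm{\rho-\widetilde\rho}_{L^1}\le C\norm{w}_{L^2}$. For the wave equation we split the source using
\[
  J^\mu-\widetilde J^\mu=2\re(\widetilde\psi^*\alpha^\mu w)+J^\mu_w .
\]
The first term has $L^2$ norm at most $C\sqrt{m}$, and we treat it and the data by the energy inequality. To the second we apply Lemma \ref{FluxLemma}. As $m$ is nondecreasing and $\delta\le\sqrt m$,
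\begin{equation}\label{eBound}
  e(t)\le C\bigl(\sqrt{m(t)}+m(t)\bigr).
\end{equation}

Insert \eqref{eBound} into \eqref{FBound}. Using \eqref{wm} for the term with $\sqrt m$, and \eqref{wBound} for the term with $m$, we obtain $m'\le Cm$ almost everywhere. Hence $m(t)\le C\delta^2$ on $[0,T]$. By \eqref{wm} and \eqref{eBound} this proves (iii), and with it Theorem \ref{StabThm}. \qed

\end{document}
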